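# Oscillating tails, bound states and chaotic traveling waves in phase oscillator lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling waves in a chain of dispersively coupled phase oscillators whose coupling function is not monotone along the wave. For a general coupling we prove that solitary waves exist in an explicit range of velocities. This includes the wave with oscillating tails found numerically by Ahnert and Pikovsky. For the cosine coupling we construct non-degenerate kinks with oscillating tails and show that they bind. The lattice therefore carries solitary waves with any number of humps, solitary waves faster than the kink, and traveling waves with chaotic profiles. These persist for nearby non-symmetric couplings.

## I. Introduction

**A chain of self-sustained oscillators with dispersive coupling behaves as a conservative lattice. Its traveling waves are known mainly from numerics and from a continuum approximation, which yields pulses, kinks and periodic waves. We show that this list is incomplete. On a wide range of backgrounds the waves have oscillating tails, and the tails lock neighboring kinks at a discrete set of distances. These distances can be chosen independently of each other, so an arbitrary sequence of symbols can travel along the chain without change of shape.**

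Compactons and kovatons in such chains were introduced by Rosenau and Pikovsky [1]. Ahnert and Pikovsky [2] extended the picture to general backgrounds and couplings. They also computed a solitary wave with oscillating tails, which has no continuum counterpart. Flat-top waves and polynomial couplings were studied by similar approximate and numerical means in [3,4].

The closest rigorous result is Herrmann's construction of periodic waves for this lattice [5]. It needs a monotone coupling, whereas the coupling changes its monotonicity along the oscillating wave of [2]. Fronts in Fermi–Pasta–Ulam chains, including non-monotone ones, were constructed in [6]. There the relevant convolution operator is nonnegative, while here it is indefinite.

For Hamiltonian ordinary differential equations, connections between saddle-foci are known to generate chaos [7,8]. The corresponding gluing technique, Lin's method, is available for advance-delay equations too [9]. To apply it one needs a non-degenerate connecting orbit and control of its tails. To our knowledge neither has been established for this lattice.

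In this paper we determine the tails (Theorem 1) and prove existence of solitary waves for general non-monotone couplings (Theorem 2). For the cosine coupling we obtain non-degenerate kinks on about nine tenths of the non-resonant range of oscillatory backgrounds (Theorem 3). From them we build multi-hump and chaotic waves (Theorem 4).

## II. Basic model

The phase differences obey

$$\dot v_n=q(v_{n+1})-q(v_{n-1}),\tag{1}$$

with a $2\pi$-periodic coupling $q$. We look for waves $v_n=v^*+u(n-\lambda t)$ with $\lambda>0$. Put

$$c=\frac\lambda2,\qquad f(u)=q(v^*)-q(v^*+u),\qquad Aw(s)=\frac12\int_{s-1}^{s+1}w(t)\,dt .$$

Every solution of

$$cu=Af(u)\tag{2}$$

gives a traveling wave of (1). A *solitary wave* is a nonzero solution with $u(\pm\infty)=0$. The operator $A$ has the Fourier symbol $\hat A(k)=\sin k/k$, whose range is $[-\sigma,1]$ with $\sigma=0.2172\ldots$ We write

$$a=f'(0)=-q'(v^*),\qquad F(u)=\int_0^uf,\qquad W(u)=\frac c2u^2-F(u).$$

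With $w=f(u)$, equation (2) gives $2cu'(s)=w(s+1)-w(s-1)$. Hence

$$\mathcal H(s)=cF(u(s))-\frac12\int_{s-1}^sw(t)w(t+1)\,dt\tag{3}$$

is constant along every solution.

## III. Traveling waves in the quasi-continuum

The quasi-continuous approximation (QCA) of [2] replaces $A$ by $1+\frac16\partial_s^2$. Equation (2) becomes a planar conservative system, and the eigenvalues at the background satisfy $l^2=6(c-a)/a$. For $a<0$ the background is a center, so no wave approaches it. Our main interest is this case, $q'(v^*)>0$.

## IV. Traveling waves in the lattice

### A. Fixed point analysis

The background has no linear waves of velocity $\lambda$ when $a$ lies in the gap

$$\Sigma=(-c/\sigma,\;c).$$

**Lemma 1.** *Let $\tilde a(s)$ be measurable with values in a compact subset of $\Sigma$. If $x$ is bounded and $r=cx-A(\tilde ax)\in L^2$, then $\|x\|_2\le C\|r\|_2$. In particular, $r=0$ implies $x=0$.*

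*Proof.* Let $a_0$ be the midpoint of $\Sigma$ and $d$ its half-length. The symbol $c-a_0\hat A$ is bounded away from zero. Since $c/\hat A\notin\Sigma$, the operator $(c-a_0A)^{-1}A$ has norm at most $1/d$ on $L^2$. For $x\in L^2$ the claim follows from

$$x=(c-a_0A)^{-1}\big[A((\tilde a-a_0)x)+r\big],\qquad \sup|\tilde a-a_0|<d .$$

For bounded $x$, apply this to $\chi(s/R)x$ with a smooth cutoff $\chi$. The commutator term is $O(1/R)$ on a set of length $O(R)$, so it tends to zero in $L^2$. ∎

For constant $a\in\Sigma$, the operator $(c-aA)^{-1}A$ is convolution with a kernel satisfying $|\mathcal G(s)|\le Ce^{-\eta_0|s|}$ for some $\eta_0>0$. Indeed, its symbol is $\hat A/c$ plus a function that is analytic and $O(k^{-2})$ in a strip. Thus $c-aA$ has the inverse $c^{-1}(1+a\,\mathcal G*)$ on $L^\infty$ and on $C_0(\mathbb R)$.

**Oscillating tails.** Let $a\in(-c/\sigma,0)$ and $D(z)=cz-a\sinh z$. A root $l=p+i\omega$ with $p>0$ satisfies

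$$cp=a\sinh p\cos\omega,\qquad c\omega=a\cosh p\sin\omega .$$

The first equation excludes $\omega=0$. Together they determine $|\omega|$ from $p$, so each vertical line carries at most one conjugate pair of roots. The roots are simple, since $D'(l)=0$ would force $\sin\omega=0$ and hence $\omega=0$.

**Theorem 1.** *Let $f\in C^2$, $f(0)=0$ and $a\in(-c/\sigma,0)$. Let $x\not\equiv0$ be a bounded solution of (2) with $x(+\infty)=0$. Then there are a root $l=p+i\omega$ of $D$ with $p,\omega>0$, a complex $\alpha\ne0$ and $\eta>0$ such that*

$$x(s)=\operatorname{Re}(\alpha e^{-ls})+O(e^{-(p+\eta)s}),\qquad s\to+\infty.\tag{4}$$

The alternative between (4) and super-exponential decay is standard [10]. The point is to exclude the latter, which does occur for compactons, where $a=0$.

*Proof.* We have $x=\mathcal G*N$ with $N=f(x)-ax=O(x^2)$. Put $M(s)=\sup_{t\ge s}|x(t)|$. With the weight $e_R=\exp(\frac12\eta_0\min(s_+,R))$,

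$$\|e_Rx\|_\infty\le CM(s_0)\|e_Rx\|_\infty+C(s_0).$$

Taking $s_0$ large and $R\to\infty$ shows exponential decay. Let $p\in(0,\infty]$ be the supremum of the decay rates. The transform $\tilde x(z)=\int e^{zs}x(s)\,ds$ satisfies

$$\tilde x(z)=\frac{\sinh z}{D(z)}\,\tilde N(z),\qquad 0<\operatorname{Re}z<p .\tag{5}$$

*A lower bound.* Choose $\varepsilon_0<\|x\|_\infty$ so small that $|f(x)|\ge|ax|/2$ for $|x|\le\varepsilon_0$. Let $s_1$ be the last point where $|x|=\varepsilon_0$.

The equation gives $|x''(t)|\le CM(t-2)$. By Landau's inequality on a half-line, $\sup_{t\ge s}|x'|\le C\sqrt{M(s)M(s-2)}$. Using $f(x(s-1))=f(x(s+1))-2cx'(s)$, we obtain

$$M(s-1)^2\le CM(s)M(s-2),\qquad s\ge s_1+1 .$$

The ratio $M(s)/M(s-1)$ thus drops by at most a fixed factor per unit step. Therefore $M(s)\ge e^{-Cs^2}$ for large $s$. Since $x$ is Lipschitz, $E(\tau)=\|e^{\tau s}x\|_2$ satisfies $E(\tau)^2\ge C^{-1}e^{2\tau s}M(s)^3$ for each $s$. Choosing $s$ proportional to $\tau$ gives

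$$E(\tau)\ge e^{\tau^2/C}\qquad\text{for large }\tau.\tag{6}$$

*The rate is finite.* Put $\kappa=|a|/c$ and define $\tau=\tau_j$ by $\kappa\cosh\tau=Y=2\pi j+\pi/2$. For large $j$ we claim that $|z+\kappa\sinh z|\ge\frac12$ on the line $z=\tau+iy$.

Suppose this fails at some $y$, which by symmetry we take nonnegative. The real part gives $\cos y=O(\tau/Y)$. The imaginary part gives $|y+Y\sin y|<\frac12$, whence $\sin y<0$ and $|y-Y|<1$. But then $\sin y=\cos(y-Y)>0$, which proves the claim.

If $p=\infty$, then (5) and Plancherel's theorem give, for $\tau=\tau_j$,

$$E(\tau)\le Ce^\tau\big[M(s_0)E(\tau)+e^{\tau s_0}\big].$$

Super-exponential decay lets us choose $s_0=o(\tau)$ with $M(s_0)\le e^{-2\tau}$. Then $E(\tau_j)\le e^{o(\tau_j^2)}$, contradicting (6).

*Asymptotics.* Now $\tilde N$ is holomorphic for $0<\operatorname{Re}z<2p$, bounded on closed substrips and square integrable on vertical lines. Also $\sinh z/D(z)=O(1/|\operatorname{Im}z|)$ in this strip. We may therefore shift the inversion contour in (5) to a line slightly beyond $\operatorname{Re}z=p$. By the definition of $p$, a nonzero residue is crossed. It comes from one pair of simple roots, which gives (4). ∎

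### B. Solitary waves

**Theorem 2.** *Let $q\in C^2$ be periodic and let*

$$\lambda>\sqrt{2/5}\,\max|q'|,\qquad \lambda>-2q'(v^*).$$

*Suppose that $W$ takes a negative value, and that $W(\xi)=W'(\xi)=0$ only for $\xi=0$. Then (1) has a solitary wave of velocity $\lambda$ on the background $v^*$. If $q'(v^*)>0$, both its tails oscillate as in (4).*

The proof rests on a coercivity estimate for the action density $G(u)=\frac12uf(u)-F(u)$. This density itself changes sign in general.

**Lemma 2.** *If $|f'|\le\Lambda$ and $u\in H^1$ solves (2), then*

$$54c\int G(u)\,ds\ge(10c^2-\Lambda^2)\|u'\|_2^2 .$$

*Proof.* We have $\mathcal H=0$. Integrating (3) and using $c\int uw=\langle w,Aw\rangle$ gives, with the unitary Fourier transform,

$$2c\int G(u)\,ds=\int\Big(\frac{\sin k}k-\cos k\Big)|\hat w|^2dk .$$

Moreover, $c^2\|u'\|_2^2=\int\sin^2k\,|\hat w|^2dk$ and $\|w'\|_2\le\Lambda\|u'\|_2$. It therefore suffices to prove

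$$27\Big(\frac{\sin k}k-\cos k\Big)+k^2\ge10\sin^2k,\qquad k\ge0.\tag{7}$$

For $k\le\pi$ we use $\sin k-k\cos k=\int_0^kt\sin t\,dt\ge\frac13k^2\sin k$. The first term of (7) is then at least $9\sin^2k$, and $k^2\ge\sin^2k$.

For $k>\pi$ put $x=\cos k$ and $P(x)=27x+10(1-x^2)$, which increases on $[-1,1]$. We need $k^2\ge P(x)-27\sin k/k$. The last term is at most $27\sigma<6$. There are three cases.

- If $k\le4$, then $x<-0.65$ and $P(x)<-11$.
- If $k\ge4$ and $x\le0$, then $P(x)+6\le16\le k^2$.
- If $x>0$, then $k\ge3\pi/2+x>4.71+x$, and $27|\sin k|/k\le5.74(1-x^2/2)$. The claim reduces to $13.87x^2-17.58x+6.44\ge0$. This polynomial has negative discriminant. ∎

*Proof of Theorem 2.* Rescale time so that $\max|q'|=1$. Then $10c^2>1$, so $c>\sigma$ and $a\in\Sigma$.

*The dual functional.* We use a shifted Legendre transform, as in the dual action method [11]. Fix $1<\mu<c/\sigma$. The function $h(u)=f(u)+\mu u$ is increasing and bi-Lipschitz. Let $H=\int_0^uh$, and let $H^*$ be its Legendre transform, so that $(H^*)'=h^{-1}$.

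The operator $B=A(c+\mu A)^{-1}$ maps $L^2$ to $H^1$, and its symbol satisfies $\hat B\le\hat B(0)=1/(c+\mu)$. For small $\theta\ge0$ consider the $C^1$ functional

$$I_\theta(y)=(1-\theta)\int H^*(y)\,ds-\tfrac12\langle y,By\rangle,\qquad y\in L^2.$$

*Mountain pass geometry.* Let $B_+$ have the symbol $\max(\hat B,0)$. Fix $\gamma$ with $(\mu+a)/(\mu+c)<\gamma<1$, and put $u=B_+y/\gamma$. If $\|y\|_2$ is small, so is $\|u\|_\infty$, and then $H(u)\le\frac\gamma2(\mu+c)u^2$. Young's inequality gives

$$\int H^*(y)\ge\langle y,u\rangle-\int H(u)\ge\frac1{2\gamma}\langle y,B_+y\rangle .$$

Thus $I_\theta(y)\ge(1-\theta-\gamma)\int H^*(y)\ge C^{-1}\|y\|_2^2$ near zero, uniformly for small $\theta$.

Next take $u_1$ with $W(u_1)<0$ and put $y_1=h(u_1)$. As $R\to\infty$,

$$\frac{I_0(y_1\mathbf 1_{[-R,R]})}{2R}\to y_1u_1-H(u_1)-\frac{y_1^2}{2(c+\mu)}\le W(u_1)<0 .$$

So the mountain pass levels $S_\theta$, with a common endpoint, are bounded above and bounded away from zero.

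*Solutions for almost every $\theta$.* We use Jeanjean's form of Struwe's monotonicity argument [12]. It states that a $C^1$ family $I_0-\theta J$, with $J\ge0$ coercive and with mountain pass geometry for fixed endpoints, has a bounded Palais–Smale sequence at the mountain pass level for almost every $\theta$.

Let $y_n$ be such a sequence and put $u_n=By_n/(1-\theta)$. Then $u_n$ is bounded in $H^1$, and $y_n-h(u_n)\to0$ in $L^2$. It follows that $(1-\theta)\int G(u_n)\to S_\theta$. It also follows that every weak limit of translates of $u_n$ solves

$$(1-\theta)cu=A\big(f(u)+\theta\mu u\big).\tag{8}$$

This equation has the same action density $G$ as (2).

By the profile decomposition [13], a subsequence of $u_n$ is a sum of mutually diverging translates of such limits $u^j$, up to a remainder arbitrarily small in $L^3$. Since $|G'(u)|\le Cu^2$,

$$S_\theta=(1-\theta)\sum_j\int G(u^j).$$

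For small $\theta$, Lemma 2 applied to (8) bounds each term from below by $C^{-1}\|(u^j)'\|_2^2$. Hence (8) has a nonzero solution $u_\theta\in H^1$ with $\|u_\theta'\|_2\le C$, uniformly in $\theta$.

*The limit $\theta\to0$.* By (8), the $u_\theta$ are uniformly bounded and uniformly Lipschitz. By Lemma 1, $\|u_\theta\|_\infty$ is bounded away from zero. After translation, a subsequence converges locally uniformly to a nonzero solution $u$ of (2) with $u'\in L^2$ and $\mathcal H=0$.

Any limit of translates of $u$ toward $\pm\infty$ is a constant $\xi$. Equation (2) gives $W'(\xi)=0$, and then (3) gives $W(\xi)=0$. So $\xi=0$, and $u$ is a solitary wave. Theorem 1, applied to $u(s)$ and $u(-s)$, gives the tails. ∎

**The cosine coupling.** For $q=\cos$ and $|v^*|<\pi/2$, Theorem 2 gives a solitary wave at every velocity in the interval

$$\max\big(\sqrt{2/5},\,2\sin v^*\big)<\lambda<\lambda_K:=\frac{4\cos v^*}{\pi-2v^*}.\tag{9}$$

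To check the hypotheses, compute

$$W(\xi)-\tfrac\xi2W'(\xi)=\cos\big(v^*+\tfrac\xi2\big)\big(2\sin\tfrac\xi2-\xi\cos\tfrac\xi2\big).$$

At $\xi=\pi-2v^*$ this vanishes and $W'<0$, so $W<0$.

Critical points of $W$ satisfy $|\xi|\le2/c<7$, and in this range the last factor vanishes only at $0$. Any other critical point with $W=0$ is thus $\xi=(2j+1)\pi-2v^*$, with $c\xi=2\cos v^*$. The case $j<0$ gives $c<0$, the case $j=0$ gives $\lambda=\lambda_K$, and $j\ge1$ gives $c\le\sigma$. All three are excluded.

The interval (9) covers the parameters of all three solitary wave profiles computed in [2]. These are $(v^*,\lambda)=(\pi/4,\pi/2)$, $(0,2/\pi)$ and, for the oscillating wave, $(-0.2,1)$.

### C. Kinks

Let $q=\cos$ and $v^*=-b$ with $0<b<\pi/2$. From now on we use the centered variable $u=v-\pi/2$, and we fix

$$m=\frac\pi2+b,\qquad c=\frac{\lambda_K}2=\frac{\sin m}m,\qquad a=\cos m=-\sin b .$$

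A kink from $v=-b$ to $v=\pi+b$ is a solution of

$$cu=A\sin u,\qquad u(\pm\infty)=\pm m.\tag{10}$$

The non-resonance condition $a\in\Sigma$ holds for $b<b_*\approx1.05$.

**Theorem 3.** *For every $0<b\le0.95$, problem (10) has exactly one odd solution $K$ with $0<K<\pi$ on $(0,\infty)$. The tail $K-m$ has the form (4). The bounded solutions of $c\phi=A(\phi\cos K)$ are the multiples of $K'$.*

In this range $\sigma<0.23<c<2/\pi$, so $[-1,0]\subset\Sigma$. For odd $w$ and $s\ge0$,

$$Aw(s)=\frac12\int_{|s-1|}^{s+1}w(t)\,dt.\tag{11}$$

Thus $A$ preserves positivity on the half-line.

**Existence.** Let $f_0$ be odd, equal to $\sin u$ on $[0,3.1]$ and constant beyond $3.1$. Let $\underline u$ be odd with $\underline u(s)=0.04\min(s/2,1)$ for $s\ge0$.

On $s\ge0$ we have $A\underline u\ge\frac34\underline u$. Indeed, $A\underline u=\underline u$ for $s\le1$, while $\underline u-A\underline u\le0.005$ and $\underline u\ge0.02$ for $s\ge1$. Also, $u\ge\underline u$ implies $f_0(u)\ge0.99\,\underline u$.

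Since $0.99\cdot\frac34>c$, the map $u\mapsto c^{-1}Af_0(u)$ preserves the set of continuous odd functions with $\underline u\le u\le1/c$ on $s\ge0$. Its image is uniformly Lipschitz. The Schauder–Tychonoff theorem, in the topology of locally uniform convergence, gives a fixed point $K$.

Any limit $u$ of translates of $K$ toward $+\infty$ satisfies $u\ge0.04$. Then $x=u-m$ solves $cx=A(\tilde ax)$, where $\tilde a$ is a difference quotient of $f_0$. By concavity of the sine,

$$-1\le\tilde a\le\frac{\sin m-\sin0.04}{m-0.04}<c .$$

Lemma 1 gives $x=0$. Hence $K(+\infty)=m$.

To remove the truncation, suppose that $K(s)=3.1$ at some point, and put $w=f_0(K)$. The integral (3), evaluated at $s$ and at $+\infty$, gives

$$\frac12\int_{s-1}^sw(t)w(t+1)\,dt=c\big(\cos m-\cos K(s)\big)+\tfrac12\sin^2m .$$

Since $(1-w(t))(1-w(t+1))\ge0$, the left side is at least $Aw(s)-\frac12=cK(s)-\frac12$. Therefore

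$$3.1+\cos3.1\le\Theta(m):=\cos m+\frac m2\Big(\sin m+\frac1{\sin m}\Big).$$

The left side exceeds $2.10$. On the other hand, $\Theta'=\cos^2m\,(1-m\cot m)/(2\sin m)>0$ and $\Theta(\pi/2+0.95)<2.09$. This contradiction shows that $K<3.1$, so $K$ solves (10). Theorem 1 gives its tail.

**Uniqueness and non-degeneracy.** The kink is not monotone, so the usual Perron–Frobenius argument with $K'$ fails. We pass to the positive part of the coefficient and use total positivity, a classical tool [14].

**Lemma 3.** *Let $\tilde a\ge-1$ be continuous, even and negative for large $|s|$, with $\tilde aK<\sin K$ for $s>0$. Then the bounded solutions of $c\phi=A(\tilde a\phi)$ form a space of dimension at most one, and no nonzero solution is odd.*

*Proof.* Write $\tilde a=a_+-a_-$. The function $a_+$ has compact support, so Lemma 1 with the coefficient $-a_-$ gives $\phi\in L^2$. Define the compact self-adjoint operator

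$$T=c^{-1}\sqrt{a_+}\,A\sqrt{a_+},$$

and put $y=\sqrt{a_+}\,\phi$. Pair the equation with $(a_++a_-)\phi$. The cross terms cancel, and $A\ge-\sigma$, $a_-\le1$ give

$$c\|y\|_2^2+(c-\sigma)\int a_-\phi^2\le c\langle y,Ty\rangle .$$

Hence $\langle y,Ty\rangle\ge\|y\|_2^2$. Moreover, $y=0$ forces $\tilde a\phi=0$ and so $\phi=0$. By the min-max principle it suffices to prove two facts: the restriction $T_{\rm odd}$ to odd functions has norm less than $1$, and $T$ has at most one eigenvalue $\ge1$.

By (11), $T_{\rm odd}$ has a nonnegative symmetric kernel on the half-line. Put $\Omega=\sqrt{a_+}K$. Since $a_+K<\sin K$, we have $T\Omega<\Omega$ at every $s>0$ where $a_+>0$. If $y$ is an odd eigenfunction with eigenvalue $|\nu|\ge1$, then on the half-line

$$\langle|y|,\Omega\rangle\le\langle T_{\rm odd}|y|,\Omega\rangle=\langle|y|,T_{\rm odd}\Omega\rangle<\langle|y|,\Omega\rangle,$$

which is impossible. Thus $\|T_{\rm odd}\|<1$.

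Now let $|\nu_1|\ge|\nu_2|\ge\dots$ be the eigenvalues of $T$. On antisymmetric functions of $(s_1,s_2)$, the operator $T\otimes T$ has norm $|\nu_1\nu_2|$. Restricted to $s_1<s_2$, it has the kernel $\det[T(s_i,t_j)]$.

This kernel is nonnegative. Indeed, for $s_1<s_2$ and $t_1<t_2$, both $s_1-t_1$ and $s_2-t_2$ lie between $s_1-t_2$ and $s_2-t_1$. So if the last two differences lie in $[-1,1]$, the first two do as well.

The norm is therefore an eigenvalue with an eigenfunction $\Phi\ge0$ on $s_1<s_2$. By averaging we may take $\Phi$ invariant under $(s_1,s_2)\mapsto(-s_2,-s_1)$. Its antisymmetric extension satisfies $\Phi(-s_1,-s_2)=-\Phi(s_1,s_2)$, so it lies in (even $\otimes$ odd) $\oplus$ (odd $\otimes$ even). Consequently $|\nu_1\nu_2|\le|\nu_1|\,\|T_{\rm odd}\|$, and $|\nu_2|<1$. ∎

Lemma 3 with $\tilde a=\cos K$ gives non-degeneracy. If $K_1$ is another solution in the stated class, take for $\tilde a$ the difference quotient of the sine between $K$ and $K_1$. Strict concavity on $[0,\pi]$ gives $\tilde aK<\sin K$ for $s>0$. So the odd function $K_1-K$ vanishes. This completes the proof of Theorem 3. ∎

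## V. Bound states and chaotic waves

Fix $0<b\le0.95$. Let $l=p+i\omega$ and $\alpha$ describe the tail of $K$ as in (4). Since $\alpha\ne0$ and $D'(l)\ne0$, we can define $\Gamma>0$ and $\vartheta$ by

$$\frac a2\operatorname{Re}\big[\alpha^2D'(l)e^{-lL}\big]=\Gamma e^{-pL}\sin(\omega L-\vartheta).\tag{12}$$

Put $\Delta=\pi/(4\omega)$. Let $\mathcal L_\ell$ be the set of numbers $(\vartheta+\pi\nu)/\omega$, $\nu\in\mathbb Z$, that lie in $[\ell+\Delta,\frac32\ell-\Delta]$. This set has about $\omega\ell/2\pi$ elements.

**Theorem 4.** *There are $\ell_0$ and $C$ with the following property. Let $\ell\ge\ell_0$, and let the periodic coupling $q$ and the velocity $\lambda$ satisfy*

$$\varepsilon:=\|q-\cos\|_{C^1}+|\lambda-\lambda_K|\le e^{-2p\ell}.$$

*Let $(d_j)$ be any sequence in $\mathcal L_\ell$, indexed by $1\le j\le2n-1$ or by $j\in\mathbb Z$. Then (1) has a traveling wave $v=\pi/2+u$ of velocity $\lambda$, and there are points $s_j$, such that*

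$$|s_{j+1}-s_j-d_j|\le\Delta,\qquad \big|u(s)-(-1)^{j+1}K(s-s_j)\big|\le Ce^{-p\ell/2}$$

*whenever $s_j$ is the point nearest to $s$. For a finite sequence, the wave is a solitary wave with $n$ humps on the background $v^*=-b$.*

The zeros of $u$ locate the points $s_j$ up to an error that vanishes as $\ell\to\infty$. The intervals $[d-\Delta,d+\Delta]$, $d\in\mathcal L_\ell$, are separated by gaps of length $2\Delta$. Hence sequences that are not shifts of one another give waves that are not translates of one another.

*Proof.* We follow the scheme of Lin's method [9], with the integral (3) as the matching condition. The wave equation on the background $-b$ can be written as

$$cu=Af_1(u),\qquad f_1(u)=-\sin m+\frac{\lambda_K}\lambda\big[q(-b)-q(u+\tfrac\pi2)\big].$$

Here $f_1=\sin+e$, with $e(-m)=0$ and $\|e\|_{C^1}\le C\varepsilon$. We treat finite sequences first. All estimates below are uniform in $n$.

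**Superposition of kinks.** Put $\delta=e^{-p\ell}$. Choose $s_1=0<s_2<\dots<s_{2n}$ with gaps $L_j=s_{j+1}-s_j\in[\ell,\frac32\ell]$, and set

$$K_j=(-1)^{j+1}K(\cdot-s_j),\qquad U=-m+\sum_jK_j .$$

Where $s_j$ is the nearest point, $U=K_j+\rho$. Here $\rho$ is the sum of the tails of the other kinks. It is $O(e^{-pR})$, where $R$ is the distance to the next nearest point. Expanding the sine gives

$$\sin U+\sin m-\sum_i\sin K_i=(\cos K_j-a)\rho+O(e^{-2pR})=O(\delta),$$

because $|s-s_j|+R\ge\ell$ and $R\ge\ell/2$. Therefore $\|cU-A\sin U\|_\infty\le C\delta$.

**The linear problem.** By (10), $K'(0)=\sin K(1)/c>0$. Fix a smooth bump $\psi\ge0$, $\psi\not\equiv0$, supported so close to $0$ that $K'>0$ and $\cos K>0$ on its support. Put $\psi_j=\psi(\cdot-s_j)$. We claim that for large $\ell$ the map

$$(r,\beta)\mapsto\Big(cr-A(r\cos U)-\sum_j\beta_j\psi_j,\ \big(\textstyle\int r\psi_j\big)_j\Big)$$

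has a uniformly bounded inverse on $C_0(\mathbb R)\times\mathbb R^{2n}$ with the maximum norm.

The map is a compact perturbation of $(c-aA)\oplus\mathrm{id}$, so it has Fredholm index zero. It suffices to prove a uniform lower bound. If this fails, there are configurations with $\ell\to\infty$ and pairs $(r,\beta)$ of norm one whose images tend to zero.

Center each pair at a point where $|r|=1$, or at an $s_j$ with $|\beta_j|=1$. By the equation, $r$ is uniformly Lipschitz up to a term tending to zero. A subsequence thus converges locally to a nonzero bounded solution of one of two problems.

If the center moves away from all kinks, the limit solves $cr=aAr$. This contradicts Lemma 1. Otherwise, after a shift,

$$cr-A(r\cos K)=\beta\psi,\qquad\int r\psi=0 .$$

Pairing with $K'\cos K$ annihilates the left side, so $\beta=0$. Theorem 3 makes $r$ a multiple of $K'$, and the constraint gives $r=0$. This proves the claim.

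**The nonlinear problem.** The contraction principle now gives $u=U+r$ and $\beta$ with

$$cu=Af_1(u)+\sum_j\beta_j\psi_j,\qquad\int r\psi_j=0,\qquad \|r\|_\infty+\max_j|\beta_j|\le C\delta .$$

The solution depends continuously on the $L_j$. The correction $r$ lies in $C_0$ because $e(-m)=0$.

Form $\mathcal H$ as in (3), with $w=f_1(u)$ and $F(u)=-\cos u+\int_{-m}^ue$. Then

$$\mathcal H'=w\sum_j\beta_j\psi_j' .$$

So $\mathcal H$ has a constant value $\mathcal H_j$ in the $j$-th gap. Outside all the kinks it equals $\mathcal H_0=-c\cos m-\frac12\sin^2m$.

The jump of $\mathcal H$ across $s_j$ is $\pm\beta_j\big(\int\psi K'\cos K+o(1)\big)$, and the integral is positive. Hence all $\beta_j$ vanish as soon as $\mathcal H_j=\mathcal H_0$ in every gap.

**The matching condition.** Within distance one of the midpoint of the $j$-th gap, write $u=\pm(m+x)$ and $w=\pm(\sin m+g)$. By (4) and $\delta\le e^{-2pL_j/3}$,

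$$x=\operatorname{Re}\big(\alpha e^{-l(s-s_j)}\big)+\operatorname{Re}\big(\alpha e^{-l(s_{j+1}-s)}\big)+o(e^{-pL_j/2}).$$

Also $g=ax+O(x^2+\varepsilon)$. At the midpoint $cx=Ag$, so the terms of $\mathcal H$ that are linear in $x$ and $g$ cancel. Since $\varepsilon\le e^{-4pL_j/3}$, we are left with

$$\mathcal H_j-\mathcal H_0=\frac{ca}2x(s)^2-\frac{a^2}2\int_{s-1}^sx(t)x(t+1)\,dt+o(e^{-pL_j}).$$

This quadratic form is the first integral of the linear equation $cx=aAx$. On a sum of exponential solutions it therefore retains only the products of modes with opposite exponents. A pair $C_1e^{ls}+C_2e^{-ls}$ contributes

$$aC_1C_2(c-a\cosh l)=aC_1C_2D'(l).$$

In our case $C_1C_2=\frac14\alpha^2e^{-lL_j}$, and the conjugate pair contributes the conjugate term. By (12),

$$\mathcal H_j-\mathcal H_0=\Gamma e^{-pL_j}\big[\sin(\omega L_j-\vartheta)+o(1)\big].$$

The error tends to zero as $\ell\to\infty$, uniformly in $n$, $j$ and all the gaps.

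On the box $|L_j-d_j|\le\Delta$, the $j$-th of these functions has opposite signs on the two faces $L_j=d_j\pm\Delta$. The Poincaré–Miranda theorem gives a common zero. There $\beta=0$, and $u$ is the required solitary wave.

For an infinite sequence, apply this to the blocks of kinks $-2N<j\le2N$, keeping $s_1=0$. The waves are uniformly bounded and uniformly Lipschitz. A subsequence of the waves and of the positions converges locally, and the limit has the stated properties. ∎

**Consequences.** For every $0<b\le0.95$, the cosine lattice has the following waves.

1. At $\lambda=\lambda_K$, every $\ell\ge\ell_0$ is allowed. So for each $n\ge1$ there are infinitely many distinct solitary waves with $n$ humps.
2. Solitary waves exist at all velocities in a two-sided neighborhood of $\lambda_K$. The kink velocity, which is the upper limit for solitary waves in the QCA on backgrounds $0\le v^*<\pi/2$ [2,3], is thus exceeded on these backgrounds.
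3. For any $M$ and all $\lambda$ close enough to $\lambda_K$, every two-sided sequence of $M$ symbols is realized by a traveling wave. In particular, there are uncountably many non-periodic waves of one velocity.

The multi-hump and chaotic waves also exist for all couplings that are $C^1$-close to the cosine, with or without its additional symmetry.

## VI. Conclusions

The solitary waves with oscillating tails seen numerically in [2] exist, and they do so for general couplings in an explicit range of velocities. For the cosine coupling, the oscillating tails give rise to multi-hump and chaotic traveling waves, which the planar equation of the QCA cannot produce.

Several questions remain open. Theorem 2 does not cover velocities below $\sqrt{2/5}\max|q'|$, and Theorem 3 leaves the interval $0.95<b<b_*$. We have not shown that the root in (4) is the most slowly decaying one, although no proof above needs this. Finally, the chaos established here is that of the wave profiles. The dynamical stability of these waves, and their relation to the temporal chaos observed on finite rings in [2], are not addressed.
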